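# Additivity numbers of the Rothberger and Menger properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf{Ro}$ and $\mathsf{Me}$ be the families of Rothberger and Menger sets of reals. We prove in ZFC that $\mathrm{add}(\mathsf{Ro})\geq\min\{\mathrm{non}(\mathcal{NA}),\mathrm{add}(\mathsf{Me})\}$, where $\mathcal{NA}$ is the null-additive ideal, and introduce a $\sigma$-centered poset that increases $\mathrm{add}(\mathsf{Me})$ while keeping $\mathfrak b$ small. With these tools we force $\mathrm{add}(\mathcal N)\leq\mathfrak b\leq\mathrm{add}(\mathsf{Ro})=\mathrm{add}(\mathsf{Me})$ with any three prescribed uncountable regular values. In particular, both $\mathrm{add}(\mathcal N)<\mathrm{add}(\mathsf{Ro})$ and $\max\{\mathfrak b,\mathfrak g\}<\mathrm{add}(\mathsf{Me})$ are consistent. This settles two problems on the additivity of covering properties.

## 1. Introduction and preliminaries

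The covering properties of Rothberger and Menger are preserved by countable unions. Their behavior under larger unions has been studied by Fremlin and Miller [FM88], by Bartoszyński, Shelah and Tsaban [BST03], and by Zdomskyy [Zd05], among others. The purpose of this paper is to show that the standard lower bounds for the two additivity numbers can both be strict, with arbitrarily large gaps.

We first fix some terminology.

**Notation 1.1.**

1. The quantifiers $\forall^\infty$ and $\exists^\infty$ stand for "for all but finitely many" and "for infinitely many". We write $x\leq^*y$ when $\forall^\infty n\colon x(n)\leq y(n)$.
2. The null and meager ideals are $\mathcal N$ and $\mathcal M$. The bounding, dominating and groupwise density numbers are $\mathfrak b$, $\mathfrak d$ and $\mathfrak g$, and $\mathfrak c:=2^{\aleph_0}$.
3. For an infinite $A\subseteq\omega$, let $h_A(n):=\min\{a\in A\mid a>n\}$.
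4. A *cover* is a countable open cover, indexed by $\omega$.

**Definition 1.2.** A space $X$ is *Rothberger* if, for any covers $\langle U^n_m\mid m<\omega\rangle$ ($n<\omega$), there is an $f\in\omega^\omega$ with $X=\bigcup_nU^n_{f(n)}$. It is *Menger* if there is always an $f$ with $X=\bigcup_n\bigcup_{m\leq f(n)}U^n_m$.

For Lindelöf spaces these are the usual notions. By splitting $\omega$ into infinitely many infinite sets, we may require in both cases that each point is covered at infinitely many $n$.

Let $\mathsf{Ro}\subseteq\mathsf{Me}$ be the families of Rothberger and Menger subsets of $\mathbb R$. For either family $\mathsf P$, let $\mathrm{add}(\mathsf P)$ be the least size of a subfamily whose union is not in $\mathsf P$. The following bounds are collected in Tsaban's survey [Ts06].

**Theorem 1.3.**

1. ([Ca93, FM88]) $\mathrm{add}(\mathcal N)\leq\mathrm{add}(\mathsf{Ro})\leq\mathrm{cov}(\mathcal M)$.
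2. ([BST03, Zd05]) $\max\{\mathfrak b,\mathfrak g\}\leq\mathrm{add}(\mathsf{Me})\leq\mathfrak d$.

This leaves the question of whether the lower bounds are equalities.

**Problem 1.4** (see [Ts06, Ts07]). Are the following statements consistent with ZFC?

- (a) $\mathrm{add}(\mathcal N)<\mathrm{add}(\mathsf{Ro})$.
- (b) $\max\{\mathfrak b,\mathfrak g\}<\mathrm{add}(\mathsf{Me})$.

We know of no earlier answer to either part. The closest result is Zdomskyy's: his bound gives $\mathfrak b<\mathrm{add}(\mathsf{Me})$ in any model of $\mathfrak b<\mathfrak g$. That bound never goes beyond $\mathfrak b^+$, because Shelah [Sh08] proved $\mathfrak g\leq\mathfrak b^+$.

Our approach goes through localization.

**Definition 1.5.** Let $b\colon\omega\to(\omega+1)\smallsetminus\{0\}$ and $w\in\omega^\omega$. Put $\prod b:=\prod_kb(k)$ and $\mathcal S(b,w):=\prod_k[b(k)]^{\leq w(k)}$. A slalom $\varphi\in\mathcal S(b,w)$ *localizes* $x$ if $\forall^\infty k\colon x(k)\in\varphi(k)$. Let $\mathfrak b^{\mathrm{Lc}}_{b,w}$ be the least size of a subset of $\prod b$ that is not localized by a single member of $\mathcal S(b,w)$, or $\infty$ if there is no such set.

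**Theorem 1.6.**

1. (Bartoszyński, see [BJ95]) $\mathrm{add}(\mathcal N)=\mathfrak b^{\mathrm{Lc}}_{\omega,w}$ whenever $w$ tends to infinity.
2. (Pawlikowski [Pa85]) $\mathrm{non}(\mathcal{NA})=\min\{\mathfrak b^{\mathrm{Lc}}_{b,\mathrm{id}}\mid b\in\omega^\omega\}$ and $\mathrm{add}(\mathcal N)=\min\{\mathfrak b,\mathrm{non}(\mathcal{NA})\}$.

Cardona, Mejía and Rivera-Madrid [CMR24] use bounded localization to obtain additivity. They code a cover of each given set by a bounded real, catch all the codes in one slalom, and read a cover of the union off the slalom. In this way they prove $\mathrm{add}(\mathcal{NA})=\mathrm{non}(\mathcal{NA})$, and also Pawlikowski's inequality $\mathrm{non}(\mathcal{NA})\leq\mathrm{add}(\mathcal{SN})$ for the strong measure zero ideal. Since the codes lie in a compact space, the associated posets have ultrafilter limits and keep $\mathfrak b$ small.

The codes of Rothberger covers are unbounded, and localizing them directly gives only $\mathrm{add}(\mathcal N)$. However, it suffices to localize a code where it is below some bound, provided each point is covered at infinitely many such places. The additivity of the Menger property supplies this bound.

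**Theorem A.** *ZFC proves $\min\{\mathrm{non}(\mathcal{NA}),\mathrm{add}(\mathsf{Me})\}\leq\mathrm{add}(\mathsf{Ro})$.*

A finer form of this argument leads to the main result.

**Theorem B** (Theorem 4.1). *Let $\theta_0\leq\theta_1\leq\mu$ be uncountable regular cardinals, and let $\lambda\geq\mu$ satisfy $\lambda^{<\mu}=\lambda$. Then some ccc poset forces*
$$\mathrm{add}(\mathcal N)=\mathrm{non}(\mathcal{NA})=\theta_0\leq\mathfrak b=\theta_1\leq\mathrm{add}(\mathsf{Ro})=\mathrm{cov}(\mathcal M)=\mu\leq\mathrm{add}(\mathsf{Me})\leq\mathfrak d=\mathfrak c=\lambda.$$

Any choice with $\theta_0<\mu$ answers Problem 1.4(a). If $\mu>\theta_1^+$, Shelah's inequality shows that (a) and (b) hold in the same model. For (b) we can also fix the value of $\mathfrak g$, and allow $\mathfrak c=\aleph_2$.

**Theorem C** (Theorem 4.3). *Let $\theta\leq\mu$ be uncountable regular cardinals with $\mu^{<\mu}=\mu$. Then some ccc poset forces $\mathrm{add}(\mathsf{Ro})=\mathfrak g=\aleph_1$, $\mathfrak b=\theta$ and $\mathrm{add}(\mathsf{Me})=\mathfrak c=\mu$.*

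The poset for Theorem B is a finite support (FS) iteration over a Cohen extension. The initial Cohen reals witness that $\mathfrak b$ is small. They also serve as parameters of a poset adding a set $A$ such that $h_A$ is the bound needed above. We then localize below these particular functions $h_A$, which leaves $\mathrm{non}(\mathcal{NA})$ small.

The preservation arguments follow the pattern of Judah and Shelah [JS90] and Brendle [Br91]. An earlier construction with a related aim is due to Mildenberger and Shelah [MS11]. They force the least cofinality of an ultrapower of $\omega$, and the cofinality of the symmetric group, above $\mathfrak b^+$.

## 2. ZFC results

In this section we prove Theorem A and isolate the combinatorial statement to be forced later.

Call $\Phi\colon X\to\omega^\omega$ *upper semicontinuous* (usc) if $\{x\mid\Phi(x)(n)\leq m\}$ is open for all $n,m$. Say that $g\in\omega^\omega$ *escapes* $Y\subseteq\omega^\omega$ if $\forall y\in Y\,\exists^\infty n\colon y(n)<g(n)$. We use Hurewicz's characterization in the following form.

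**Fact 2.1.** *A space $X$ is Menger iff, for each usc $\Phi\colon X\to\omega^\omega$, some function escapes $\Phi[X]$.*

*Proof.* A usc map gives the covers $U^n_m:=\{x\mid\Phi(x)(n)\leq m\}$. A sequence of covers gives the usc map $\Phi(x)(n):=\min\{m\mid x\in U^n_m\}$. ∎

**Definition 2.2.** A *Menger system of size $\kappa$* is a sequence $\langle X_i,\Phi_i\mid i<\kappa\rangle$ where each $X_i$ is a Menger space and $\Phi_i\colon X_i\to\omega^\omega$ is usc. A function *escapes the system* if it escapes $\bigcup_i\Phi_i[X_i]$.

**Lemma 2.3.** *The following are equivalent.*

1. *$\kappa<\mathrm{add}(\mathsf{Me})$.*
2. *Each Menger system of size $\kappa$ is escaped by some function.*
3. *Each space that is a union of $\kappa$ Menger subspaces is Menger.*

*Proof.* Fact 2.1 gives (2)⇒(3), and (3)⇒(1) is trivial.

Assume (1) and fix a system. For $x\in X_i$, let $K_x$ be the compact set $\{y\in\omega^\omega\mid\forall n\colon y(n)\leq\Phi_i(x)(n)\}$, and put $Y_i:=\bigcup_{x\in X_i}K_x$. We check that $Y_i$ is Menger. Given a usc $\Psi\colon Y_i\to\omega^\omega$, define
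$$\Psi^*(x)(n):=\max\{\Psi(y)(n)\mid y\in K_x\},$$
which is finite by compactness.

Suppose $\Psi^*(x)(n)\leq m$. By compactness there is an $l$ such that $\Psi(y')(n)\leq m$ whenever $y'\in Y_i$ agrees below $l$ with a member of $K_x$. So $\Psi^*(x')(n)\leq m$ for all $x'$ in the open neighborhood $\{x'\mid\forall j<l\colon\Phi_i(x')(j)\leq\Phi_i(x)(j)\}$ of $x$. Thus $\Psi^*$ is usc, and a function escaping $\Psi^*[X_i]$ also escapes $\Psi[Y_i]$.

As $\omega^\omega$ embeds into $\mathbb R$, (1) implies that $\bigcup_iY_i$ is Menger. Hence some function escapes it, and this function escapes the system. ∎

The next lemma adapts the proof of $\mathrm{non}(\mathcal{NA})\leq\mathrm{add}(\mathcal{SN})$ in [CMR24].

**Lemma 2.4.** *Let $w\in\omega^\omega$ have positive values. Assume that each Menger system of size $\kappa$ is escaped by some non-decreasing $b\in\omega^\omega$ with positive values such that $\kappa<\mathfrak b^{\mathrm{Lc}}_{b,w}$. Then each space that is a union of $\kappa$ Rothberger subspaces is Rothberger.*

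*Proof.* Let $X=\bigcup_{i<\kappa}X_i$ with each $X_i$ Rothberger, and let $\langle U^n_m\mid m<\omega\rangle$ ($n<\omega$) be covers of $X$. Partition $\omega$ into intervals $I_k$ with $|I_k|=w(k)$. Enumerate $\omega^{I_k}$ as $\{t^k_m\mid m<\omega\}$ and put
$$V^k_m:=\bigcap_{n\in I_k}U^n_{t^k_m(n)}.$$
Each $\langle V^k_m\mid m<\omega\rangle$ is a cover of $X$. For $i<\kappa$, choose $f_i\in\omega^\omega$ such that every $x\in X_i$ belongs to $V^k_{f_i(k)}$ for infinitely many $k$. Then
$$\Phi_i(x)(n):=\min\{f_i(k)\mid k\geq n,\ x\in V^k_{f_i(k)}\}$$
defines a usc map on $X_i$. Let $b$ be given by the hypothesis for the system $\langle X_i,\Phi_i\mid i<\kappa\rangle$.

If $\Phi_i(x)(n)<b(n)$, then some $k\geq n$ satisfies $x\in V^k_{f_i(k)}$ and $f_i(k)<b(n)\leq b(k)$. Therefore
$$\forall i<\kappa\ \forall x\in X_i\ \exists^\infty k\colon\ x\in V^k_{f_i(k)}\text{ and }f_i(k)<b(k).\tag{$*$}$$

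Let $f_i'(k):=\min\{f_i(k),b(k)-1\}$. As $\kappa<\mathfrak b^{\mathrm{Lc}}_{b,w}$, some $\varphi\in\mathcal S(b,w)$ localizes all the $f'_i$. Choose numbers $m_n$ with $\varphi(k)\subseteq\{m_n\mid n\in I_k\}$, and set $f(n):=t^k_{m_n}(n)$ for $n\in I_k$.

Given $x\in X_i$, take $k$ as in $(*)$ and large enough that $f_i(k)=f_i'(k)\in\varphi(k)$. Then $f_i(k)=m_n$ for some $n\in I_k$, so $x\in V^k_{m_n}\subseteq U^n_{f(n)}$. ∎

*Proof of Theorem A.* Let $\kappa<\min\{\mathrm{non}(\mathcal{NA}),\mathrm{add}(\mathsf{Me})\}$ and $w(k):=k+1$. By Lemma 2.3, each Menger system of size $\kappa$ is escaped by some $b$, which we may take positive and non-decreasing. By Theorem 1.6(2), $\kappa<\mathfrak b^{\mathrm{Lc}}_{b,w}$. Now apply Lemma 2.4. ∎

We next look for a way of escaping a Menger system without dominating a function for each of its members.

**Definition 2.5.** Let $E\subseteq\omega$ be infinite and $g\in\omega^\omega$. An infinite $A\subseteq\omega$ is *$(E,g)$-spread* if all but finitely many pairs $a<a'$ of consecutive elements of $A$ satisfy
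$$E\cap[a,a')=\emptyset\quad\text{or}\quad a'>g(a).$$

Inside a gap of $E$, this puts no restriction on $A$. That freedom is what will keep $\mathfrak b$ small.

**Lemma 2.6.** *Let $X$ be Menger, $\Phi\colon X\to\omega^\omega$ usc, and $E\subseteq\omega$ infinite. Then there is a $g\in\omega^\omega$ such that $h_A$ escapes $\Phi[X]$ for every $(E,g)$-spread set $A$.*

*Proof.* Replacing $\Phi(x)(n)$ by $\max_{j\leq n}\Phi(x)(j)$, we may assume that each $\Phi(x)$ is non-decreasing. Put $\Psi(x):=\Phi(x)\circ h_E\circ\Phi(x)$. This map is usc, because
$$\Psi(x)(n)\leq m\iff\exists l\colon\Phi(x)(n)\leq l\text{ and }\Phi(x)(h_E(l))\leq m.$$
Let $g$ be a non-decreasing function escaping $\Psi[X]$.

Suppose that $A$ is $(E,g)$-spread and that $h_A\leq^*y$, where $y=\Phi(x)$. Let $n$ be large and $e:=h_E(y(n))$, so that $n<h_A(n)\leq y(n)<e$. Take consecutive elements $a<a'$ of $A$ with $a\leq e<a'$. Then $a>n$ and $e\in E\cap[a,a')$. Hence
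$$g(n)\leq g(a)<a'=h_A(e)\leq y(e)=\Psi(x)(n).$$
This holds for all large $n$, contrary to the choice of $g$. ∎

**Corollary 2.7.** *Let $w\in\omega^\omega$ have positive values and let $E_i\subseteq\omega$ ($i<\kappa$) be infinite. Assume that for every sequence $\langle g_i\mid i<\kappa\rangle$ in $\omega^\omega$ there is a set $A$ which is $(E_i,g_i)$-spread for all $i<\kappa$. Then:*

1. *Each union of $\kappa$ Menger subspaces of a space is Menger.*
2. *If $A$ can always be found with $\kappa<\mathfrak b^{\mathrm{Lc}}_{h_A,w}$, then each union of $\kappa$ Rothberger subspaces of a space is Rothberger.*

*Proof.* Given a Menger system, obtain $g_i$ from Lemma 2.6 applied to $X_i$, $\Phi_i$ and $E_i$. For the corresponding $A$, the positive non-decreasing function $h_A$ escapes the system. Apply Lemmas 2.3 and 2.4. ∎

**Remark 2.8.** Since these results hold for arbitrary spaces, they also apply to the versions of both properties for countable Borel covers. Given a sequence of such covers, use the topology generated by their members. All its open sets are Borel.

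## 3. Preservation and linkedness

We now define the iterands and prove two preservation results, one for $\mathfrak b$ and one for $\mathrm{non}(\mathcal{NA})$. From now on,
$$B(m):=2^{m^3}\qquad\text{and}\qquad w(m):=(m+1)\,2^{B(m)}.$$
In this section we fix uncountable regular cardinals $\theta_0\leq\theta_1$ and a cardinal $\lambda\geq\theta_1$. We also fix infinite sets $E_i\subseteq\omega$ and functions $z_i\in\prod B$ for $i<\lambda$.

**Definition 3.1.**

1. For $b$ as in Definition 1.5 and $Y\subseteq\prod b$, the poset $\mathbb L_b(Y)$ consists of the pairs $(s,F)$ such that, for some $n$, $s\in\prod_{k<n}[b(k)]^{\leq w(k)}$ and $F\in[Y]^{\leq w(n)}$. Let $(t,F')\leq(s,F)$ iff $s\subseteq t$, $F\subseteq F'$, and $x(k)\in t(k)$ for all $x\in F$ and $|s|\leq k<|t|$. Write $\mathbb L_b:=\mathbb L_b(\prod b)$.

2. For $Y\subseteq\omega^\omega$, let $\mathbb D(Y):=\omega^{<\omega}\times[Y]^{<\aleph_0}$. Let $(t,F')\leq(s,F)$ iff $s\subseteq t$, $F\subseteq F'$, and $x(k)\leq t(k)$ for all $x\in F$ and $|s|\leq k<|t|$.

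3. For $\kappa\leq\lambda$ and $\bar g=\langle g_i\mid i<\kappa\rangle$ in $\omega^\omega$, the poset $\mathbb A_{\bar g}$ consists of the pairs $(s,F)$ of finite sets with $0\in s\subseteq\omega$ and $F\subseteq\kappa$. Let $(t,F')\leq(s,F)$ iff $t$ end-extends $s$, $F\subseteq F'$, and
$$E_i\cap[a,a')=\emptyset\quad\text{or}\quad a'>g_i(a)$$
whenever $i\in F$ and $a<a'$ are consecutive in $t$ with $a'\notin s$.

In each case $s$ is called the *stem*.

The first two posets are the standard localization and Hechler posets. In $\mathbb L_b(Y)$, a stem can be lengthened arbitrarily without changing $F$. So the conditions with $2|F|\leq w(|s|)$ are dense, and any two of them with the same stem are compatible. Thus $\mathbb L_b(Y)$ is ccc, and it adds a member of $\mathcal S(b,w)$ localizing $Y$. The poset $\mathbb D(Y)$ is $\sigma$-centered and adds a bound for $Y$.

In $\mathbb A_{\bar g}$, the conditions with a given stem form a centered set. Moreover, for every condition $(s,F)$,
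$$(s\cup\{n\},F)\leq(s,F)\quad\text{for all sufficiently large }n.\tag{$**$}$$
Let $A_{\mathrm{gen}}$ be the union of the stems in the generic filter. Density arguments using $(**)$ give the following.

**Fact 3.2.** *The set $A_{\mathrm{gen}}$ is $(E_i,g_i)$-spread for all $i<\kappa$. It has infinite intersection with each infinite subset of $\omega$ in the ground model, and $h_{A_{\mathrm{gen}}}$ escapes the set of ground model reals.*

Following Mejía [Me19], a subset $R$ of a poset is *Fr-linked* if, for each sequence $\langle p_j\mid j<\omega\rangle$ in $R$, some condition forces that $p_j$ is in the generic filter for infinitely many $j$. Singletons are Fr-linked.

The next lemma is known (cf. [Ca23]). Its proof is the ultrafilter-limit argument of [GMS16], in the form used in [CMR24].

**Lemma 3.3.** *If $b\in\omega^\omega$, then $\mathbb L_b$ is a countable union of Fr-linked sets.*

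*Proof.* We show that the set of conditions with stem $s$ is Fr-linked. Let $p_j=(s,F_j)$, and let $D$ be a non-principal ultrafilter on $\omega$. For some $l\leq w(|s|)$ and $D$-almost all $j$ we can write $F_j=\{x_{j,r}\mid r<l\}$. Let $x_r$ be the $D$-limit of the $x_{j,r}$ in the compact space $\prod b$, and let $q:=(s,\{x_r\mid r<l\})$.

Suppose $(t,F')\leq q$. By lengthening $t$, assume $|F'|+l\leq w(|t|)$. For $D$-almost all $j$, we have $x_{j,r}{\restriction}|t|=x_r{\restriction}|t|$ for every $r<l$. For these $j$, the condition $(t,F'\cup F_j)$ extends both $(t,F')$ and $p_j$. So $q$ is as required. ∎

Call $\psi$ a *$k$-thin* slalom if $\psi(m)\subseteq B(m)$ and $|\psi(m)|\leq2^{km^2}$ for all $m$. Call it *thin* if it is $k$-thin for some $k<\omega$. For $F\subseteq\lambda$, put $E_F:=\bigcup_{i\in F}E_i$.

**Definition 3.4.** Let $\mathcal A$ be a family of infinite subsets of $\omega$. We consider two statements.

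- $(\mathrm G)$: For each $h\in\omega^\omega$ there is a $C(h)\in[\lambda]^{<\theta_1}$ such that, for every finite $F\subseteq\lambda\smallsetminus C(h)$, there are infinitely many $n$ with $E_F\cap[n,h(n)]=\emptyset$.
- $(\mathrm L)_{\mathcal A}$: For each thin $\psi$ there is a $C(\psi)\in[\lambda]^{<\theta_0}$ such that, for every $i\in\lambda\smallsetminus C(\psi)$ and every finite $\mathcal A'\subseteq\mathcal A$, there are infinitely many $m\in\bigcap\mathcal A'$ with $z_i(m)\notin\psi(m)$. Here $\bigcap\emptyset=\omega$.

**Lemma 3.5.** *Assume $(\mathrm G)$. Then each of the following posets forces $(\mathrm G)$:*

1. *any ccc poset that is a union of fewer than $\theta_1$ Fr-linked sets;*
2. *any $\mathbb A_{\bar g}$.*

*Proof.* Let $\dot h$ name a member of $\omega^\omega$.

(1) Let $R$ be one of the Fr-linked sets. For each $n$ there is a number $H_R(n)$ such that no member of $R$ forces $\dot h(n)>H_R(n)$. Otherwise, conditions $p_j\in R$ forcing $\dot h(n)>j$ would contradict Fr-linkedness. Put $C:=\bigcup_RC(H_R)$, which has size ${<}\theta_1$.

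Let $F\subseteq\lambda\smallsetminus C$ be finite and $p\in R$. There are arbitrarily large $n$ with $E_F\cap[n,H_R(n)]=\emptyset$. For each of them, some extension of $p$ forces $\dot h(n)\leq H_R(n)$. So $C$ is forced to work for $\dot h$.

(2) For each condition $(s,F_0)$ and each $n>\max s$, choose $(t_n,F_n)\leq(s\cup\{n\},F_0)$ forcing a value $\dot h(n)=v_n$. Let
$$H_{s,F_0}(n):=\max\{v_n,\max t_n\},$$
and let $H_{s,F_0}(n):=0$ for $n\leq\max s$. By closing off in $\omega$ steps, find $C\in[\lambda]^{<\theta_1}$ such that $C(H_{s,F_0})\subseteq C$ for every condition $(s,F_0)$ with $F_0\subseteq C$.

Let $F\subseteq\lambda\smallsetminus C$ be finite, let $(s,F')$ be any condition, and put $F_0:=F'\cap C$. By $(\mathrm G)$, there are arbitrarily large $n$ with
$$E_{F\cup(F'\smallsetminus C)}\cap[n,H_{s,F_0}(n)]=\emptyset.$$
Take such an $n$ above $\max s$ and above $g_i(\max s)$ for all $i\in F'$. With $(t_n,F_n)$ as chosen for $(s,F_0)$, let $q:=(t_n,F_n\cup F')$.

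We check that $q\leq(s,F')$. The first new pair of consecutive elements is $(\max s,n)$, and it is allowed by the size of $n$. Every later pair lies in $[n,H_{s,F_0}(n)]$. For $i\in F_0$, it meets the requirement because $(t_n,F_n)\leq(s\cup\{n\},F_0)$. For $i\in F'\smallsetminus C$, it does so because $E_i$ misses this interval.

Finally, $q\leq(t_n,F_n)$, so $q$ forces $E_F\cap[n,\dot h(n)]=\emptyset$. ∎

Part (1) of the next lemma compares the number of stems with the degree of linkedness. This idea comes from Kamo and Osuga [KO14] and from Brendle and Mejía [BM14]. Here the comparison succeeds only at points of the generic sets, which is the reason for the parameter $\mathcal A$.

**Lemma 3.6.** *Assume $(\mathrm L)_{\mathcal A}$.*

1. *A ccc poset forces $(\mathrm L)_{\mathcal A}$ if it has size ${<}\theta_0$, or is $\sigma$-centered, or is $\mathbb L_{h_A}$ for some $A\in\mathcal A$.*
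2. *Any $\mathbb A_{\bar g}$ forces $(\mathrm L)_{\mathcal A\cup\{A_{\mathrm{gen}}\}}$.*

*Proof.* As $\theta_0$ is uncountable and regular, it suffices to treat a name $\dot\psi$ that is forced to be $k$-thin for a fixed $k$.

Let $L$ be a non-empty $2^{B(m)}$-linked set of conditions, meaning that any $2^{B(m)}$ of its members have a common extension. Then there is a set $v(L,m)\subseteq B(m)$ of size at most $2^{km^2}$ such that every $p\in L$ has an extension forcing $\dot\psi(m)=v(L,m)$. If not, choose for each possible value a member of $L$ that excludes it. There are at most $2^{B(m)}$ values, so a common extension would exclude them all.

(1) We write the poset as $\bigcup_{j\in J}R_j$ with $|J|<\theta_0$, and find $A\in\mathcal A\cup\{\omega\}$, with the following property:

> For each $j$ and all large $m\in A$, there is a family $\mathcal L_{j,m}$ of at most $2^{m^2}$ sets, each $2^{B(m)}$-linked, such that every member of $R_j$ has an extension in $\bigcup\mathcal L_{j,m}$.

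In the first two cases, let the $R_j$ be singletons or centered sets, $A:=\omega$, and $\mathcal L_{j,m}:=\{R_j\}$.

For $\mathbb L_{h_A}$, let $R_j:=\{(s,F)\mid|s|,|F|\leq j\}$ for $j<\omega$, and suppose $j\leq m\in A$. Since $h_A(l)\leq m$ for all $l<m$, there are at most $2^{m^2}$ stems $t$ of length $m$. For each of them, the set $\{(t,F)\mid|F|\leq j\}$ is $2^{B(m)}$-linked, because $j\,2^{B(m)}\leq w(m)$. These sets form $\mathcal L_{j,m}$.

Now put $\psi_j(m):=\bigcup\{v(L,m)\mid L\in\mathcal L_{j,m}\}$ where $\mathcal L_{j,m}$ is defined, and $\psi_j(m):=\emptyset$ elsewhere. This slalom is $(k+1)$-thin. Let $C:=\bigcup_jC(\psi_j)$.

Fix $i\notin C$, a finite $\mathcal A'\subseteq\mathcal A$, and $p\in R_j$. There are arbitrarily large $m\in A\cap\bigcap\mathcal A'$ with $z_i(m)\notin\psi_j(m)$. For such an $m$, extend $p$ into some $L\in\mathcal L_{j,m}$, and then force $\dot\psi(m)=v(L,m)$. The resulting condition forces $z_i(m)\notin\dot\psi(m)$.

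(2) For a stem $s$ and $m>\max s$, let $L_{s,m}$ be the centered set of conditions with stem $s\cup\{m\}$, and put $\psi_s(m):=v(L_{s,m},m)$. For $m\leq\max s$, put $\psi_s(m):=\emptyset$. Let $C:=\bigcup_sC(\psi_s)$.

Fix $i\notin C$, a finite $\mathcal A'\subseteq\mathcal A$, and a condition $(s,F)$. There are arbitrarily large $m\in\bigcap\mathcal A'$ with $z_i(m)\notin\psi_s(m)$. By $(**)$ we may assume $(s\cup\{m\},F)\leq(s,F)$. Some further extension forces $\dot\psi(m)=\psi_s(m)$, and it also forces $m\in A_{\mathrm{gen}}$. ∎

We now pass to iterations. For a FS iteration $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi\mid\xi<\pi\rangle$, let $V_\xi$ be the $\mathbb P_\xi$-extension. Let $\mathcal A_\xi$ be the family of generic sets added before stage $\xi$ by iterands of the form $\mathbb A_{\bar g}$.

**Theorem 3.7.** *Assume $(\mathrm G)$ and $(\mathrm L)_\emptyset$. Suppose that each $\mathbb Q_\xi$, computed in $V_\xi$, has one of the following forms, the form being fixed in the ground model:*

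- (I1) *$\mathbb L_\omega(Y)$ with $Y\subseteq\omega^\omega$ and $|Y|<\theta_0$;*
- (I2) *$\mathbb D(Y)$ with $|Y|<\theta_1$;*
- (I3) *$\mathbb A_{\bar g}$;*
- (I4) *$\mathbb L_{h_A}$ with $A\in\mathcal A_\xi$.*

*Then $\mathbb P_\pi$ is ccc and forces $(\mathrm G)$ and $(\mathrm L)_{\mathcal A_\pi}$.*

*Proof.* All iterands are ccc, so $\mathbb P_\pi$ is ccc. We prove the rest by induction on $\pi$. Lemmas 3.3, 3.5 and 3.6 handle successor steps.

Suppose $\mathrm{cf}(\pi)>\omega$. Each real of $V_\pi$ lies in some $V_\xi$ with $\xi<\pi$, which gives $(\mathrm G)$. For a thin $\psi\in V_\xi$, take $C(\psi)$ from $(\mathrm L)_{\mathcal A_\xi}$. Let $i\notin C(\psi)$ and let $\mathcal A'\subseteq\mathcal A_\pi$ be finite. The set
$$\Big\{m\in\bigcap(\mathcal A'\cap\mathcal A_\xi)\ \Big|\ z_i(m)\notin\psi(m)\Big\}$$
is infinite and belongs to $V_\xi$. Intersect it with the remaining members of $\mathcal A'$ in the order in which they were added. By Fact 3.2 it stays infinite.

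Suppose now that $\pi=\sup_j\xi_j$ for an increasing sequence $\langle\xi_j\mid j<\omega\rangle$. Let $\dot h$ name a member of $\omega^\omega$, and let $\dot\psi$ name a $k$-thin slalom. In $V_{\xi_j}$, choose for each $m$ values $h_j(m)$ and $\psi_j(m)$ that some condition of the quotient forces to be $\dot h(m)$ and $\dot\psi(m)$. By the induction hypothesis and the ccc, there are ground model sets $C\in[\lambda]^{<\theta_1}$ and $C'\in[\lambda]^{<\theta_0}$ that are forced to contain every $C(h_j)$ and every $C(\psi_j)$, respectively.

Let $p\in\mathbb P_\pi$ and $n_0<\omega$. Fix a finite $F\subseteq\lambda\smallsetminus C$, an $i\in\lambda\smallsetminus C'$, and finitely many stages of type (I3), with generic sets forming $\mathcal A'$. Choose $j$ such that $p\in\mathbb P_{\xi_j}$ and these stages are below $\xi_j$. In a $\mathbb P_{\xi_j}$-extension by a filter containing $p$, there are $n,m\geq n_0$ with
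$$E_F\cap[n,h_j(n)]=\emptyset,\qquad m\in\textstyle\bigcap\mathcal A',\qquad z_i(m)\notin\psi_j(m).$$
Some condition of the quotient forces $\dot h(n)=h_j(n)$, and some condition forces $\dot\psi(m)=\psi_j(m)$. Hence $p$ cannot force that either requirement fails from $n_0$ on. So $C$ and $C'$ are forced to work for $\dot h$ and $\dot\psi$. ∎

## 4. Consistency results

We are ready to prove Theorems B and C.

**Theorem 4.1.** *Let $\theta_0\leq\theta_1\leq\mu$ be uncountable regular cardinals, and let $\lambda\geq\mu$ satisfy $\lambda^{<\mu}=\lambda$. Then some ccc poset forces:*

1. *$\mathrm{add}(\mathcal N)=\mathrm{non}(\mathcal{NA})=\theta_0$;*
2. *$\mathfrak b=\theta_1$ and $\mathfrak d=\mathfrak c=\lambda$;*
3. *in any space, a union of fewer than $\mu$ Menger subspaces is Menger, and a union of fewer than $\mu$ Rothberger subspaces is Rothberger;*
4. *$\mathrm{add}(\mathsf{Ro})=\mathrm{cov}(\mathcal M)=\mu\leq\mathrm{add}(\mathsf{Me})$.*

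*Proof.* First add, with finite supports, Cohen reals $E_i\subseteq\omega$ and $z_i\in\prod B$ for $i<\lambda$, and call the extension $V_0$. There $\mathfrak c=\lambda=\lambda^{<\mu}$. Each real of $V_0$ depends on countably many indices, and the reals with other indices are mutually Cohen generic over it. Since $2^{km^2}<B(m)$ for $m>k$, both $(\mathrm G)$ and $(\mathrm L)_\emptyset$ hold in $V_0$.

Over $V_0$ we build a FS iteration as in Theorem 3.7, of length the ordinal product $\pi:=\lambda\mu$. For each $\rho<\mu$, the stages in $[\lambda\rho,\lambda(\rho+1))$ run through the following posets:

- $\mathbb L_\omega(Y)$, for all $Y\subseteq\omega^\omega$ in $V_{\lambda\rho}$ of size ${<}\theta_0$;
- $\mathbb D(Y)$, for all $Y\subseteq\omega^\omega$ in $V_{\lambda\rho}$ of size ${<}\theta_1$;
- $\mathbb A_{\bar g}$, for all $\kappa<\mu$ and all $\bar g\in(\omega^\omega)^\kappa\cap V_{\lambda\rho}$;
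- $\mathbb L_{h_A}$, for all $A\in\mathcal A_{\lambda\rho}$.

Each poset is computed in the model reached at the stage where it is used. The bookkeeping is possible because, inductively, $\mathbb P_{\lambda\rho}$ is ccc with a dense subset of size at most $\lambda$. So there are at most $\lambda^{<\mu}=\lambda$ nice names to consider.

Work in $V_\pi$. We have $\mathfrak c=\lambda$, and $(\mathrm G)$ and $(\mathrm L)_{\mathcal A_\pi}$ hold by Theorem 3.7. As $\mathrm{cf}(\pi)=\mu$, each sequence of fewer than $\mu$ reals lies in some $V_{\lambda\rho}$ with $\rho<\mu$.

(1) The iterands of type (I1) and Theorem 1.6(1) give $\mathrm{add}(\mathcal N)\geq\theta_0$. Every member of $\mathcal S(B,\mathrm{id})$ is thin, so by $(\mathrm L)_{\mathcal A_\pi}$ none of them localizes $\{z_i\mid i<\theta_0\}$. By Theorem 1.6(2), $\mathrm{add}(\mathcal N)\leq\mathrm{non}(\mathcal{NA})\leq\theta_0$.

(2) The iterands of type (I2) give $\mathfrak b\geq\theta_1$. If $E_i\cap[n,h(n)]=\emptyset$, then $h_{E_i}(n)>h(n)$. So by $(\mathrm G)$, each $h$ dominates $h_{E_i}$ for fewer than $\theta_1$ indices $i<\lambda$. This gives $\mathfrak b\leq\theta_1$ and $\mathfrak d\geq\lambda$.

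(3) Let $\kappa<\mu$. For each $\bar g\in(\omega^\omega)^\kappa$, some iterand is $\mathbb A_{\bar g}$. By Fact 3.2, its generic set $A\in\mathcal A_\pi$ is $(E_i,g_i)$-spread for all $i<\kappa$. The poset $\mathbb L_{h_A}$ is used cofinally often, so $\mathfrak b^{\mathrm{Lc}}_{h_A,w}\geq\mu$. Both parts of Corollary 2.7 now apply to $\langle E_i\mid i<\kappa\rangle$.

(4) By (3) and Theorem 1.3(1), it remains to show $\mathrm{cov}(\mathcal M)\leq\mu$. Fix $A\in\mathcal A_\lambda$. By Fact 3.2, $h_A(k)>w(k)$ for infinitely many $k$. Hence each slalom in $\mathcal S(h_A,w)$ localizes only a meager subset of the perfect Polish space $\prod h_A$. For $0<\rho<\mu$, some such slalom localizes $\prod h_A\cap V_{\lambda\rho}$. These $\mu$ meager sets cover the space. ∎

**Remark 4.2.** The same model satisfies $\mathrm{add}(\mathcal{SN})\geq\mu$. Let $X_i\subseteq2^\omega$ ($i<\kappa$) have strong measure zero, with $\kappa<\mu$, and let $f\in\omega^\omega$. Take the intervals $I_k$ from Lemma 2.4 and put $\ell(k):=\max f[I_k]$. By Fact 3.2, there is an $A\in\mathcal A_\pi$ such that $K:=\{k\mid2^{\ell(k)}\leq h_A(k)\}$ is infinite.

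Cover each point of $X_i$ infinitely often by cylinders $[\sigma_i(k)]$, where $k\in K$ and $|\sigma_i(k)|=\ell(k)$. These sequences are coded in $\prod h_A$, so one slalom of width $w$ localizes all their codes. Distributing its entries at $k$ over $I_k$ gives a cover of $\bigcup_iX_i$ whose $n$-th cylinder has length at least $f(n)$. In particular, $\mathrm{add}(\mathcal N)<\mathfrak b<\mathrm{add}(\mathcal{SN})$ is consistent, which is one of the constellations asked about in [CMR24, Section 5].

For the last theorem we use a result of Blass [Bl89]. Let $\langle W_\xi\mid\xi\leq\omega_1\rangle$ be an increasing chain of transitive models of ZFC. Assume that each $W_{\xi+1}$ contains a new real, that $\langle W_\xi\cap2^\omega\mid\xi<\omega_1\rangle\in W_{\omega_1}$, and that each real of $W_{\omega_1}$ belongs to an earlier model. Then $W_{\omega_1}\models\mathfrak g=\aleph_1$.

**Theorem 4.3.** *Let $\theta\leq\mu$ be uncountable regular cardinals with $\mu^{<\mu}=\mu$. Then some ccc poset forces $\mathrm{add}(\mathsf{Ro})=\mathfrak g=\aleph_1$, $\mathfrak b=\theta$ and $\mathrm{add}(\mathsf{Me})=\mathfrak c=\mu$.*

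*Proof.* Let $W$ be the model of Theorem 4.1 for $\theta_0=\theta_1=\theta$ and $\lambda=\mu$. Force over $W$ with the measure algebra of $2^{\omega_1}$.

For each name $\dot g$ of a member of $\omega^\omega$, there is a $g\in W$ such that $\dot g\leq^*g$ is forced. So $\mathfrak b=\theta$ and $\mathfrak d=\mathfrak c=\mu$ remain true. The $\aleph_1$ random reals form a non-null set, hence $\mathrm{add}(\mathsf{Ro})\leq\mathrm{cov}(\mathcal M)\leq\mathrm{non}(\mathcal N)=\aleph_1$. Blass's result, applied to the extensions by the first $\omega\cdot\xi$ coordinates, gives $\mathfrak g=\aleph_1$.

Finally, let $\kappa<\mu$ and let $\langle\dot g_i\mid i<\kappa\rangle$ be names of members of $\omega^\omega$. In $W$, choose $g_i$ such that $\dot g_i\leq^*g_i$ is forced, and choose a set $A$ that is $(E_i,g_i)$-spread for all $i<\kappa$. Then $A$ is forced to be $(E_i,\dot g_i)$-spread for all $i$. By Corollary 2.7(1), $\mathrm{add}(\mathsf{Me})\geq\mu$ in the extension. ∎

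## 5. Open problems

In each of our models, either $\mathrm{add}(\mathsf{Ro})=\mathrm{add}(\mathcal N)$ or $\mathrm{add}(\mathsf{Ro})\geq\mathfrak b$. They do not decide the remaining order of these three cardinals.

**Problem 5.1.** Is $\mathrm{add}(\mathcal N)<\mathrm{add}(\mathsf{Ro})<\mathfrak b$ consistent?

Theorem 4.1 shows that $\mathrm{add}(\mathsf{Ro})$ can exceed $\mathrm{non}(\mathcal{NA})$, the first term of the minimum in Theorem A. We do not know whether it can exceed the second.

**Problem 5.2.** Does ZFC prove $\mathrm{add}(\mathsf{Ro})\leq\mathrm{add}(\mathsf{Me})$?

When $\mu<\mathrm{cf}(\lambda)$, we have not computed $\mathrm{add}(\mathsf{Me})$ in the model of Theorem 4.1.

**Problem 5.3.** Is $\mathrm{add}(\mathsf{Me})=\mu$ in that model?
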